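\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\welfare}{\textsc{Welfare}}

\title{Static pricing for multi-unit prophet inequalities,\\ one buyer at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical units at one fixed price to buyers with independent values. Chawla, Devanur, and Lykouris proved that a suitable price always earns a fraction $\phi_k$ of the optimal welfare, where $\phi_k$ is defined by an equation for the Poisson distribution. Nearly all of their analysis goes into showing that Poisson demand is the worst case.

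We prove their theorem, for every $k$, by a short induction on the number of buyers. For each $j$, consider the rate at which Poisson demand would sell out $j$ units with the same probability as the actual demand. We show that these rates are non-increasing in $j$, because adding a buyer cannot disturb their order. The only fact needed about the Poisson distribution is the derivative of its tail. The proof uses no optimization over distributions, no passage to a limit, and no log-concavity.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{prophet inequality} problem, which goes back to Krengel and Sucheston~\cite{KS77}, independent values with known distributions are revealed one by one, and each must be taken or discarded on the spot. If only one value may be taken, Samuel-Cahn~\cite{SC84} showed that a fixed threshold collects half of the expected maximum. If $k$ values may be taken, a fixed threshold is a \emph{static price} for $k$ identical units, and the sum of the values taken is the social welfare. Hajiaghayi, Kleinberg, and Sandholm~\cite{HKS07} showed that the competitive ratio of static pricing tends to $1$ as $k$ grows.

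Chawla, Devanur, and Lykouris~\cite{CDL24} gave a guarantee for every $k$, and Jiang, Ma, and Zhang~\cite{JMZ22} proved that no static pricing scheme has a better one. The price in~\cite{CDL24} makes two quantities equal: the probability $\delta_k$ that some unit is left over, and the expected fraction $\mu_k$ of the supply that is sold. It is easy to see that this price earns at least their common value times the optimal welfare. The hard part is to show that the common value is smallest when demand is Poisson, which they do by locating the minimizer of a non-convex program. This note concerns the following question.
\begin{center}
\emph{Can the extremality of Poisson demand be verified directly, from first principles?}
\end{center}

\subsection{Our results}

We give a self-contained proof of the main theorem of~\cite{CDL24}. Let $Y$ be the Poisson variable whose rate solves
\[
\Pr[Y\le k-1]=\tfrac1k\,\E[\min(Y,k)],
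\]
and let $\phi_k$ be the value of the two sides. For example, $\phi_1=1/2$, $\phi_2\approx0.585$, and $\phi_3\approx0.630$. The theorem says that the price above has competitive ratio at least $\phi_k$. As in~\cite{CDL24}, this holds for all independent distributions and all arrival orders, and it extends to point masses and to the ex-ante benchmark.

The pricing scheme, the theorem, and the welfare bound of Lemma~\ref{lem:welfare} are due to~\cite{CDL24}. Our contribution is the induction in Section~\ref{ssec:induction}, which takes the place of their analysis of the worst case.

\subsection{Our techniques}

\paragraph{Measuring demand on the Poisson scale.}
Let $X$ be the number of buyers willing to pay the price, and let $r_j$ be the rate of the Poisson variable that is at least $j$ with probability $\Pr[X\ge j]$. For Poisson demand, all the $r_j$ would coincide. We show that in general
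\[
r_1\ge r_2\ge r_3\ge\cdots.
\]
Now $\delta_k$ is determined by $r_k$, while $\mu_k$ is an increasing function of $r_1,\dots,r_k$. So for a given $\delta_k$, the value of $\mu_k$ is smallest when these rates coincide.

\paragraph{A new buyer is a step along a tangent.}
As the rate of a Poisson variable $Y$ grows, the point $(\Pr[Y\ge j],\Pr[Y\ge j+1])$ traces a convex curve. The inequality $r_j\ge r_{j+1}$ says that the corresponding point for $X$ lies on or below this curve. Adding a Bernoulli variable to $Y$ moves its point along the tangent, and the tangent lies below the curve. The induction hypothesis lets us replace $X$ by a Poisson variable in this step, and that is the whole argument.

\subsection{Related work}\label{ssec:related}

\paragraph{Optimizing over biases.}
The original proof~\cite{CDL24} minimizes over the biases of $n$ Bernoulli variables. A case analysis of a two-variable program shows that the biases other than $0$ and $1$ may be taken equal. A second argument removes the biases $0$ and $1$, and a third shows that the resulting binomial distributions converge. Arnosti and Ma~\cite{AM23} generalized the first step to arbitrary objectives and constraints, extending a theorem of Hoeffding~\cite{Hoe56}.

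\paragraph{Local moves followed by a limit.}
Two later arguments, developed for other problems, also lead to the Poisson worst case. Jin, Jiang, Lu, and Zhang~\cite{JJLZ21} prove that the distribution function of a Bernoulli sum crosses that of a binomial with equally many trials at most once. They average two biases at a time and rely on the log-concavity of Bernoulli sums. Our Lemma~\ref{lem:rates} is the Poisson limit of their result, so we claim novelty only for its proof. Jiang~\cite[Appendix~B]{Jia26} splits one Bernoulli variable into two in a way that preserves $\E[\min(X,k)]$ and does not lower $\Pr[X\ge k]$. He then iterates until all biases vanish and passes to the limit. In contrast, we never modify the instance.

\paragraph{Likelihood ratios.}
By Newton's inequalities, the likelihood ratio of a Bernoulli sum to a Poisson variable is log-concave, and hence unimodal. Comparing distributions through a unimodal likelihood ratio is classical; see Whitt~\cite{Whi85}. Aminian, Niazadeh, and Nuti~\cite[Lemma~4]{ANN26} use this method to prove a related Poisson comparison for contention resolution. It can be adapted to give Lemma~\ref{lem:rates} as well, in two stages: Newton's inequalities, and then a count of sign changes. Our induction needs neither stage, and it remains valid for demands that are not log-concave (Remark~\ref{rem:dependent}). The general pattern of proving a bound phrased through a limiting law by adding one coin at a time is familiar, for instance from Bobkov's isoperimetric inequality on the cube~\cite{Bob97}.

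\section{Model}\label{sec:model}

There are $k\ge1$ units and $n$ buyers, each wanting one unit. The values $v_1,\dots,v_n$ are independent and non-negative with finite means, and the seller knows their distributions. We take $n>k$, since otherwise the price $0$ serves everyone.

\paragraph{Static prices.}
The seller posts a price $p\ge0$. The buyers then arrive in an arbitrary order, which may even depend on their values. Buyer $t$ purchases if $v_t\ge p$ and a unit remains.

\paragraph{Performance metric.}
Let $\welfare(p)$ be the expected total value of the purchasers, and let $\opt$ be the expected sum of the $k$ largest values. A rule for choosing $p$ from the distributions has competitive ratio at least $\phi$ if $\welfare(p)\ge\phi\cdot\opt$ on every instance.

\paragraph{Point masses.}
We first assume that the distributions have no atoms. Remark~\ref{rem:atoms} removes this assumption.

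\section{The pricing scheme and its guarantee}\label{sec:scheme}

\paragraph{Two statistics of the demand.}
The \emph{demand} at price $p$ is $X_p:=|\{t:v_t\ge p\}|$, a sum of $n$ independent Bernoulli variables. For a random variable $X$ with values in $\{0,1,2,\dots\}$, put
\begin{equation}\label{eq:stats}
\delta_k(X):=1-\Pr[X\ge k],
\qquad
\mu_k(X):=\frac1k\,\E[\min(X,k)]=\frac1k\sum_{j=1}^k\Pr[X\ge j].
\end{equation}
The first lemma bounds the welfare by these two statistics. We prove it in Section~\ref{sec:welfare}.

\begin{lemma}[\cite{CDL24}]\label{lem:welfare}
Every price $p\ge0$ satisfies $\welfare(p)\ge\min\big(\delta_k(X_p),\mu_k(X_p)\big)\cdot\opt$.
\end{lemma}

\paragraph{The pricing scheme.}
The scheme of~\cite{CDL24} posts a price $\pi$ such that
\begin{equation}\label{eq:price}
\delta_k(X_\pi)=\mu_k(X_\pi).
\end{equation}
Such a price exists because $\delta_k(X_p)-\mu_k(X_p)$ is continuous in $p$, equals $-1$ at $p=0$, and tends to $1$ as $p\to\infty$.

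Let $Y_\lambda$ be a Poisson variable with rate $\lambda$. As $\lambda$ runs from $0$ to $\infty$, $\delta_k(Y_\lambda)$ falls from $1$ to $0$ and $\mu_k(Y_\lambda)$ rises from $0$ to $1$, both continuously and strictly. They therefore meet at a unique rate $\lambda_k$, and we define
\[
\phi_k:=\delta_k(Y_{\lambda_k})=\mu_k(Y_{\lambda_k}).
\]
The second lemma says that no demand is worse than $Y_{\lambda_k}$ in both statistics. We prove it in Section~\ref{sec:poisson}.

\begin{lemma}\label{lem:poisson}
Let $X$ be a sum of finitely many independent Bernoulli variables. If $\delta_k(X)\le\phi_k$, then $\mu_k(X)\ge\phi_k$.
\end{lemma}

\paragraph{The competitive ratio.}
Together, the two lemmas give the main theorem.

\begin{theorem}[Chawla, Devanur, and Lykouris~\cite{CDL24}]\label{thm:main}
For every supply $k\ge1$, every instance, and every arrival order, a price $\pi$ satisfying~\eqref{eq:price} has $\welfare(\pi)\ge\phi_k\cdot\opt$.
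\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poisson}, $\delta_k(X_\pi)$ and $\mu_k(X_\pi)$ are not both below $\phi_k$. Since they are equal, both are at least $\phi_k$. Now apply Lemma~\ref{lem:welfare}.
\end{proof}

\begin{remark}\label{rem:atoms}
For distributions with atoms, we break ties at random, as in~\cite{CDL24}. A buyer with $v_t=p$ may purchase, and is counted in $X_p$, only if an independent coin of bias $\rho$ lands heads. Demand is still a sum of independent Bernoulli variables, so Lemma~\ref{lem:poisson} applies. The proof of Lemma~\ref{lem:welfare} is unchanged, because a tied buyer has zero utility either way.

It remains to check that~\eqref{eq:price} can be met. The difference $D(p,\rho):=\delta_k(X_p)-\mu_k(X_p)$ is a polynomial in the biases $\Pr[v_t>p]+\rho\,\Pr[v_t=p]$. Hence $D(\cdot,1)$ is left-continuous, and its right limit at $p$ is $D(p,0)$. It equals $-1$ at $p=0$ and tends to $1$. So $\pi:=\sup\{p\ge0:D(p,1)\le0\}$ is finite and satisfies $D(\pi,1)\le0\le D(\pi,0)$. By continuity in $\rho$, some $\rho\in[0,1]$ has $D(\pi,\rho)=0$.
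\end{remark}

\section{Bounding the welfare of any price (Lemma~\ref{lem:welfare})}\label{sec:welfare}

For completeness we include the argument of~\cite{CDL24}, which follows Samuel-Cahn~\cite{SC84} in splitting welfare into revenue and utility.

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Let $U:=\sum_t\E[(v_t-p)^+]$. Summing $v_t\le p+(v_t-p)^+$ over the $k$ highest buyers gives $\opt\le kp+U$.

The seller sells $\min(X_p,k)$ units, so the expected revenue is $\mu_k(X_p)\,kp$. Let $A_t$ be the event that at most $k-1$ buyers other than $t$ are counted in $X_p$. On $A_t$, buyer $t$ finds a unit in every arrival order and obtains utility $(v_t-p)^+$. The event $A_t$ is independent of $v_t$ and contains $\{X_p\le k-1\}$. As utilities are non-negative, the expected total utility is at least $\delta_k(X_p)\,U$. Therefore
\[
\welfare(p)\ge\mu_k(X_p)\,kp+\delta_k(X_p)\,U\ge\min\big(\delta_k(X_p),\mu_k(X_p)\big)\,(kp+U).\qedhere
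\]
\end{proof}

\begin{remark}\label{rem:exante}
As noted in~\cite{CDL24}, the same bound holds against the ex-ante benchmark. This is the supremum of $\E[\sum_t a_tv_t]$ over random $a_t\in[0,1]$ with $\E[\sum_t a_t]\le k$. It is also at most $kp+U$, because $a_tv_t\le a_tp+(v_t-p)^+$.
\end{remark}

\section{Poisson demand is the worst case (Lemma~\ref{lem:poisson})}\label{sec:poisson}

\subsection{Matching each tail with a Poisson rate}

Write $g_j(\lambda):=\Pr[Y_\lambda\ge j]=1-\sum_{0\le i<j}e^{-\lambda}\lambda^i/i!$, so that $g_0\equiv1$. For $j\ge1$ the derivative of this sum telescopes, giving $g_j'(\lambda)=e^{-\lambda}\lambda^{j-1}/(j-1)!$. Consequently
\begin{equation}\label{eq:derivative}
g_j'=g_{j-1}-g_j
\qquad\text{and}\qquad
g_{j+1}'(\lambda)=\frac{\lambda}{j}\,g_j'(\lambda).
\end{equation}
For $j\ge1$, the function $g_j$ increases continuously and strictly from $g_j(0)=0$ to $g_j(\infty):=1$. We may thus define the \emph{matching rate} $r_j(X)\in[0,\infty]$ of a demand $X$ by
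\[
g_j\big(r_j(X)\big)=\Pr[X\ge j].
\]

\subsection{The matching rates are non-increasing}\label{ssec:induction}

\begin{lemma}\label{lem:rates}
If $X$ is a sum of finitely many independent Bernoulli variables, then $r_j(X)\ge r_{j+1}(X)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We induct on the number of summands. For the empty sum, every rate is $0$. Suppose that the lemma holds for $X$, and let $Z=X+B$, where $B$ is an independent Bernoulli variable of bias $b$. Then
\begin{equation}\label{eq:step}
\Pr[Z\ge i]=(1-b)\,\Pr[X\ge i]+b\,\Pr[X\ge i-1].
\end{equation}
Fix $j\ge1$ and put $r:=r_j(X)$ and $s:=r_j(Z)$. Since $X\le Z$, we have $r\le s$. We must show that $\Pr[Z\ge j+1]\le g_{j+1}(s)$, and we may assume that $s<\infty$.

The induction hypothesis and the definition of $r$ give
\[
\Pr[X\ge j-1]\ge g_{j-1}(r),\qquad
\Pr[X\ge j]=g_j(r),\qquad
\Pr[X\ge j+1]\le g_{j+1}(r).
\]
(For $j=1$, the first of these reads $1\ge1$.) Substituting them into~\eqref{eq:step} and using the first identity in~\eqref{eq:derivative}, we obtain
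\begin{align}
g_j(s)=\Pr[Z\ge j]&\ge g_j(r)+b\,g_j'(r),\label{eq:lower}\\
\Pr[Z\ge j+1]&\le g_{j+1}(r)+b\,g_{j+1}'(r).\label{eq:upper}
\end{align}
By the second identity in~\eqref{eq:derivative}, together with~\eqref{eq:lower},
\[
g_{j+1}(s)-g_{j+1}(r)
=\int_r^s\frac{\lambda}{j}\,g_j'(\lambda)\,d\lambda
\ \ge\ \frac rj\,\big(g_j(s)-g_j(r)\big)
\ \ge\ \frac rj\,b\,g_j'(r)
=b\,g_{j+1}'(r).
\]
So the right side of~\eqref{eq:upper} is at most $g_{j+1}(s)$, as required.
\end{proof}

\subsection{Completing the proof of Lemma~\ref{lem:poisson}}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
The hypothesis $\delta_k(X)\le\phi_k$ says that $\Pr[X\ge k]\ge g_k(\lambda_k)$, that is, $r_k(X)\ge\lambda_k$. By Lemma~\ref{lem:rates}, $r_j(X)\ge\lambda_k$ for all $1\le j\le k$. Hence, by~\eqref{eq:stats},
\[
\mu_k(X)=\frac1k\sum_{j=1}^k g_j\big(r_j(X)\big)\ge\frac1k\sum_{j=1}^k g_j(\lambda_k)=\mu_k(Y_{\lambda_k})=\phi_k.\qedhere
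\]
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:dependent}
Lemmas~\ref{lem:poisson} and~\ref{lem:rates} need less than independence. Suppose that each new summand $B$ satisfies $\Pr[B=1\mid X=i]=\beta_i$ for some sequence $\beta_0\ge\beta_1\ge\cdots$, where $X$ is the sum so far. In the induction step, take $b:=\beta_{j-1}$. Then~\eqref{eq:step} holds with equality for $i=j$ and with ``$\le$'' for $i=j+1$, which is all that the proof uses.

Such sums need not be log-concave. Take three independent coins of bias $1/10$, and a fourth summand that equals $1$ exactly when the first three are all $0$. The total equals $1$, $2$, $3$ with probabilities $0.972$, $0.027$, $0.001$, and $0.027^2<0.972\cdot0.001$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The optimal guarantee for static pricing rests on two elementary facts. Welfare is revenue plus utility, and adding a buyer preserves the order of the matching rates. The second fact makes no reference to the supply, so a single induction settles every $k$.

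By Remark~\ref{rem:dependent}, the rates also stay ordered when buyers arrive in a fixed order and the price rises as units are sold. Prices of this kind are used for markets with several items by Chawla, Dang, Huang, and Wang~\cite{CDHW25}. We do not know whether matching rates help in that setting, where one item selling out can raise the demand for another.

\end{document}
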